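\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Optimal Quantum Byzantine Agreement with a Single Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing single-particle proposals for detectable Byzantine agreement use a qutrit for three generals and an $n$-level system for $n$ generals. Here we show that one qubit per run, passed along the generals to one detector, suffices for any number of generals and traitors. The protocol needs no trusted party, tolerates losses and a $2\%$ error rate, and is proved secure against arbitrary quantum attacks. With $O(n^2\log(n/\epsilon))$ detections it distributes lists that let any general act as commander, with failure probability $\epsilon$. We also prove that every protocol for this task, with or without entanglement, needs $\Omega(n^2\log(1/\epsilon))$ detections, and that a solution by quantum key distribution needs keys between at least $n(n-2)/2$ pairs of generals.
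\end{abstract}

\maketitle

A single quantum system sent through several laboratories can sometimes replace a multipartite entangled state. Schmid {\em et al.} used a qubit in this way for secret sharing \cite{Schmid05}. Bourennane, Cabello, and \.Zukowski proposed a qutrit scheme for agreement among three Byzantine generals \cite{BCZ10}. It was later extended to $n$ generals with an $n$-level system \cite{TCZB15}, and demonstrated for $n=3$ \cite{Smania16}. Neither proposal proves a bound on its failure probability. In this Letter we solve the problem for every $n$ with a qubit, prove security, and show that the number of detections is optimal up to a constant factor.

In the Byzantine generals problem \cite{PSL80,LSP82}, one of the generals $G_1,\ldots,G_n$, the commander, must convey a plan, $0$ or $1$, to the rest. We take $n\geq3$. The generals talk in synchronous rounds over pairwise authenticated classical channels, and have no broadcast channel. An arbitrary fixed subset of them are traitors. The traitors collude, have unlimited quantum computers and memories, and control all quantum channels. They read every classical message, and in each round they may speak last.

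Agreement cannot be guaranteed in this setting, so detectable Byzantine agreement (DBA) allows a unanimous abort \cite{FGM01}. We consider its strong, two-stage form \cite{FGHHS02}. In the first stage the generals distribute classical lists, and may abort. Then any one of them is publicly named commander, and a classical second stage follows, with no abort. A protocol has error $\epsilon$ if each of the following holds with probability at least $1-\epsilon$.

(a) If there are no traitors, nobody aborts.

(b) Whatever the traitors do, either all loyal generals abort, or all of them follow the same plan, which is the commander's plan if he is loyal.

So far, the rigorous solution for any number of traitors has been that of Fitzi {\em et al.} \cite{FGHHS02}. It uses a secret channel, obtainable by quantum key distribution (QKD), between every two generals, and the costly pseudosignatures of Refs.~\cite{CR90,PW96}. Recent schemes based on quantum digital signatures aim at agreement without abort. They need either a loyal majority and exponential communication \cite{Weng23}, or an honest certificate authority \cite{Weng26}. The closest work on the quantum side is that of Grilo, Hanouz, and Marin \cite{GHM25}, who proved that a traveling qubit can distribute secret shares of zero. Their proof assumes broadcast, common coin flipping, and a commitment-like primitive, none of which is available here.

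We prove two statements. First, a single-qubit protocol achieves error $\epsilon$ with
\begin{equation}
N=O\bigl(n^2\log(n/\epsilon)\bigr)
\label{upper}
\end{equation}
detections. Second, every protocol with error $\epsilon<1/12$ must measure
\begin{equation}
N\geq\frac12\left\lfloor\frac{(n-1)^2}{4}\right\rfloor\log_2\frac{1}{12\epsilon}
\label{lower}
\end{equation}
qubits. The bounds agree up to a constant factor whenever $\epsilon\leq\min(1/n,1/24)$. The main new ingredient is a way to turn only $5n^2$ sharings of zero, without a dealer, into signatures for all the generals that do not weaken when forwarded.

{\em The lists and the agreement.---}The lists of Ref.~\cite{BCZ10} cannot be used with the rules given there. A traitorous commander can send the two lieutenants his lists of positions for $0$ and for $1$, respectively, adding to both the same position at which he holds a $2$. With probability $1/2$, each lieutenant finds the list he received consistent and the forwarded list inconsistent. Rule (iid) of that paper then makes them follow opposite plans. For three generals, such attacks are avoided by a laxer test for forwarded lists \cite{Guba24}. We use instead lists for which one test serves after any number of transfers.

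Let $\mathbb F$ be the field with $q=2^\kappa$ elements. The labels $\mu=0,1$ stand for the plans, and $\mu=2$ for ``abort.'' The list of $G_j$ contains three {\em tokens} $t^{j\mu}\in\mathbb F^n$, a vector $u_j\in\mathbb F^n$, and a number $z_j^{k\mu}\in\mathbb F$ for each $k$ and $\mu$. He accepts a vector $t$ as the $\mu$-token of $G_k$ if
\begin{equation}
u_j\cdot t=z_j^{k\mu}.
\label{test}
\end{equation}
Signatures with secret linear tests are known when a trusted dealer supplies the lists \cite{HSZI00}. We need three properties.

(P1) When a loyal general sends his token, all loyal generals accept it.

(P2) Before the round in which he sends it, no loyal general accepts any vector as that token.

(P3) A token accepted by one loyal general is accepted by all loyal generals in later rounds.

The tokens are used in the relay of Dolev and Strong \cite{DS83}. For a given $\mu$ it lasts $n-1$ rounds.

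(i) Some generals, the initiators, are {\em convinced} at round $0$.

(ii) A general not yet convinced becomes convinced at round $r\geq1$ if a message he receives in that round consists of accepted $\mu$-tokens of $r$ distinct generals other than himself. For $\mu=0,1$, the commander must be one of these $r$ generals.

(iii) A general who becomes convinced at round $r\leq n-2$ sends these $r$ tokens and his own to everybody in round $r+1$.

Given (P1)--(P3), the relay convinces all loyal generals or none. To see this, let a loyal $G_j$ become convinced at round $r$. If $r=n-1$, he has accepted the tokens of all the others, so by (P2) every loyal general is already convinced. If $r\leq n-2$, let $G_k$ be loyal and not convinced by round $r$. By (P2) his token is not among the $r+1$ that $G_j$ sends. By (P1) and (P3) he accepts all of them, and becomes convinced at round $r+1$.

The relay for $\mu=2$ ends the first stage. The second stage consists of the relays for $\mu=0$ and $\mu=1$. The commander initiates the one for his plan, and there are no other initiators. A general follows plan $1$ if he is convinced of $1$ and not of $0$, and plan $0$ otherwise. The loyal generals therefore agree. If the commander is loyal, they are all convinced of his plan and, by (P2), not of the other one.

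{\em Single-qubit distribution of the lists.---}Each general has a phase shifter. $G_1$ also has a source, and $G_n$ a detector. Security will rest on one assumption about the devices, besides private randomness and closed laboratories: in each run, a loyal general's shifter acts on at most one qubit. The source and the detector need not be trusted.

To {\em announce} a value is to send it to everybody. After each round of announcements, all generals send one another their complete records of it. A general who finds a discrepancy, or a missing or malformed message, raises a {\em flag}. A general who raises a flag before step (VIII) falls silent and aborts. The parameters are fixed after the protocol.

(I) {\em Transmission.} $G_1$ prepares $|+\rangle$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Each $G_j$ in turn draws random bits $\theta_j,x_j$ and applies
\begin{equation}
R(s_j)=|0\rangle\langle0|+i^{s_j}|1\rangle\langle1|,\qquad s_j=\theta_j+2x_j .
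\end{equation}
$G_n$ measures the qubit and sets $o=0$ for $|+\rangle$ and $o=1$ for $|-\rangle$. This is the run of Ref.~\cite{Schmid05}. It is repeated $\lceil2N/\eta\rceil$ times, where $\eta$ is the probability of a click. $G_n$ stops measuring after $N$ clicks and announces these runs and their outcomes. All other runs are discarded.

A run is {\em valid} if $\sum_j\theta_j$ is even, and {\em erroneous} if $\sum_js_j+2o=2$ modulo $4$. Ideal devices give no erroneous runs. A valid run that is not erroneous satisfies
\begin{equation}
\textstyle\bigoplus_jx_j=c,\qquad c=o+\frac12\sum_j\theta_j \pmod 2 .
\label{parity}
\end{equation}

(II) {\em Sampling.} For $j=1,\ldots,n-1$ in turn, $G_j$ announces disjoint sets $S_{jk}$, one for each $k>j$. Each has $\tau$ runs, drawn uniformly from those not yet sampled.

(III) {\em Sifting.} Everybody announces $\theta_j$ for the unsampled runs. Let $K$ be the first $m$ valid ones. If there are fewer, a flag is raised. From now on, $x_j$ and $c$ denote the $m$-bit strings of values on $K$.

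(IV) {\em Testing.} For the runs in $S_{jk}$, all generals except $G_j$ and $G_k$ announce their phases $s$. Only afterwards do $G_j$ and $G_k$ announce theirs. A flag is raised if some sample has more than $(Q/2+\delta)\tau$ erroneous runs.

(V) {\em Pads.} With a fixed binary $(\ell+L)\times m$ matrix $\Gamma$, $G_j$ computes $y_j=\Gamma x_j$. He announces its first $\ell$ bits and keeps the other $L$ as his {\em pad}. $G_n$ looks for a string $f$ of weight at most $d$ such that $\Gamma(c\oplus f)$ and $\bigoplus_jy_j$ agree in the first $\ell$ bits. If there is none he raises a flag. Otherwise he adds the last $L$ bits of $\Gamma(c\oplus f)$ to his pad.

(VI) {\em Tokens.} $G_j$ draws uniformly column vectors $b_j,u_j\in\mathbb F^n$ and numbers $z_j^{k\mu}\in\mathbb F$, for $k=1,\ldots,n$ and $\mu=0,1,2,3$. The generals compute
\begin{equation}
M=\sum_jb_ju_j^{T},\qquad T^{k\mu}=\sum_jb_jz_j^{k\mu}
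\label{sums}
\end{equation}
by Chaum's method of masked sums \cite{Chaum88}. For each entry of $M$, everybody announces his term plus $\kappa$ fresh bits of his pad, and the announcements are added. The same is done for $T^{k\mu}$, except that $G_k$ announces nothing and adds his masked term in private. This uses $L=5n^2\kappa$ bits of each pad. If $M$ is singular, a flag is raised. Otherwise $G_k$ sets
\begin{equation}
t^{k\mu}=M^{-1}T^{k\mu}.
\end{equation}

(VII) {\em Cross-check.} Each $G_k$ draws $\lambda_k\in\mathbb F$ uniformly and announces it, together with
\begin{equation}
\bar t^{\,k}=t^{k3}+\lambda_kt^{k0}+\lambda_k^2t^{k1}+\lambda_k^3t^{k2}.
\end{equation}
Each $G_j$ forms the same combination $\bar z_j^k$ of his numbers $z_j^{k\mu}$, and raises a flag unless $u_j\cdot\bar t^{\,k}=\bar z_j^k$ for all $k$. The token with $\mu=3$ is only a mask, as in information checking \cite{RB89}.

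(VIII) {\em Decision.} Every general without a flag sends ``ready'' to the others. Those who miss any of these messages initiate the relay for $\mu=2$. Whoever is convinced in this relay aborts.

We now fix the parameters. Let $h_2$ be the binary entropy and $Q\leq0.02$, so that $h_2(8Q)+h_2(2Q)<0.88$. Put
\begin{equation}
p_1=\frac{8Q+48\delta}{1-2\delta},\qquad p_2=\frac{2Q+4\delta}{1-2\delta}.
\end{equation}
Choose a constant $\delta>0$ so small that $p_1<1/2$ and $\gamma=1-h_2(p_1)-h_2(p_2)>0$. Set
\begin{align}
\kappa&=\lceil\log_2(14n^4/\epsilon)\rceil, & \tau&=\lceil\delta^{-2}\ln(4n/\epsilon)\rceil,\nonumber\\
m&=\lceil(1/2-\delta)N\rceil, & \ell&=\lceil mh_2(p_2)\rceil+2,\nonumber\\
w&=(2Q+12\delta)N, & d&=(Q/2+\delta)N .
\end{align}
Take the least $N$ with $N\geq n^2\tau/\delta$ and $\gamma m\geq L+5$. It obeys Eq.~\eqref{upper}.

The matrix $\Gamma$ must have two properties. ($\Gamma1$) For every $a\neq0$, the weight of $\Gamma^Ta$ exceeds $2w$. ($\Gamma2$) For every $f\neq0$ of weight at most $2d$, the first $\ell$ bits of $\Gamma f$ are not all zero. Such a matrix exists. Indeed, $2w\leq p_1m$ and $2d\leq p_2m$, and for $p\leq1/2$ at most $2^{mh_2(p)}$ strings have weight at most $pm$. A uniformly random $\Gamma$ thus violates ($\Gamma1$) with probability at most $2^{\ell+L+mh_2(p_1)-m}\leq1/4$, and ($\Gamma2$) with probability at most $2^{mh_2(p_2)-\ell}\leq1/4$.

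Condition (a), and only (a), needs a model of the noise. Without traitors we take the runs to be independent. A detected run is valid with probability $1/2$, and a valid run is erroneous with probability at most $Q$. We use Hoeffding's inequality \cite{Hoeffding63}: a sum of $r$ bits, independent or drawn without replacement, deviates from its mean by at least $D$ in a given direction with probability at most $e^{-2D^2/r}$.

By the Chernoff bound, there are fewer than $N$ clicks with probability at most $e^{-N/4}$. At most $\delta N$ runs are sampled, so step (III) fails with probability at most $e^{-\delta^2N/2}$. Step (IV) fails with probability at most $n^2e^{-2\delta^2\tau}/2$. More than $d$ runs are erroneous with probability at most $e^{-2\delta^2N}$. If none of this happens, Eq.~\eqref{parity} and ($\Gamma2$) show that $f$ is the true error pattern. The pads then add up to zero, and the sums \eqref{sums} are computed correctly.

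Let $B$ have columns $b_j$, let $U$ have rows $u_j^T$, and let $z^{k\mu}$ be the column with entries $z_j^{k\mu}$. Then $M=BU$ and $T^{k\mu}=Bz^{k\mu}$. Except with probability $2/(q-1)$, both $B$ and $U$ are invertible, and
\begin{equation}
Ut^{k\mu}=U(BU)^{-1}Bz^{k\mu}=z^{k\mu}.
\end{equation}
Step (VII) is then passed, and nobody aborts. The five failure probabilities add up to less than $\epsilon$, which proves (a).

{\em Security.---}Condition (b) is immediate if at most one general is loyal, so let there be $h\geq2$ loyal generals. If one of them raises a flag before step (VIII), he does not send ``ready,'' and all of them abort. We may therefore stop the execution at that moment and count it as a success. Until then, the loyal generals have identical records of the announcements. The proof has four parts.

(1) {\em Step (IV) bounds the phase errors.} As in QKD proofs \cite{SP00}, we postpone the random choices. Let $P$ project on the state $|1\rangle$ of the incoming qubit, with the vacuum in the kernel of $P$. In each run, let a loyal general apply the isometry
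\begin{equation}
V=(\openone-P)\otimes|0\rangle+P\otimes|1\rangle
\end{equation}
and keep the second factor, an ancilla. When he first needs $x$, he measures the ancilla in the basis $\{|\phi_\theta\rangle,|\phi_{\theta+2}\rangle\}$, where $|\phi_s\rangle=(|0\rangle+i^{-s}|1\rangle)/\sqrt2$. Since $\langle\phi_s|V=(\openone-P+i^sP)/\sqrt2$, this is equivalent to step (I). No ancilla is measured before step (IV).

Fix loyal generals $G_j,G_k$ with $j<k$. The {\em parity} of a run is even on the span of $|00\rangle,|11\rangle$ of their two ancillas, and odd on the span of $|01\rangle,|10\rangle$. Imagine measuring the parities on $K$ after step (IV). We claim that the probability that the execution has not stopped and more than $w$ of them are odd is at most $2e^{-2\delta^2\tau}$.

Whether a run of $S_{jk}$ is erroneous depends on $s_j$ and $s_k$ only through $\sigma=s_j+s_k$ modulo $4$. The measurement of $\sigma$ has the elements
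\begin{align}
F_\sigma&=\frac14\sum_{s=0}^3|\phi_s\rangle\langle\phi_s|\otimes|\phi_{\sigma-s}\rangle\langle\phi_{\sigma-s}|\nonumber\\
&=\frac14\left(\openone+i^\sigma|00\rangle\langle11|+i^{-\sigma}|11\rangle\langle00|\right).
\label{povm}
\end{align}
They commute with the parity. To bound the probability that $S_{jk}$ passes its test while $K$ has more than $w$ odd runs, we may thus measure the parities on $S_{jk}\cup K$ just after step (III). Their joint law with the earlier announcements is the same as if all $N$ parities had been measured after step (I), because nothing acts on the ancillas in between.

The pool from which $G_j$ draws $S_{jk}$ contains $K$ and has at most $N$ runs. If $K$ has more than $w$ odd runs, the odd fraction of that pool exceeds $2Q+12\delta$, however the traitors have influenced the other choices. From such a pool, the sample receives at most $(2Q+8\delta)\tau$ odd runs with probability at most $e^{-32\delta^2\tau}$.

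On the odd subspace, $F_\sigma=\openone/4$. Moreover, $o$ and all other phases of a run in $S_{jk}$ are announced before $\sigma$ is measured. Hence the odd runs of the sample are erroneous independently, each with probability $1/4$. If there are more than $(2Q+8\delta)\tau$ of them, the test is passed with probability at most $e^{-2\delta^2\tau}$. This proves the claim.

Let $\rho$ be the subnormalized state after step (IV) of the executions that have not stopped. It includes the traitors' systems and the classical record. On the loyal ancillas of $K$, let $\Pi$ project on the computational basis states $\bigotimes_j|v_j\rangle$ in which $v_j\oplus v_k$ has weight at most $w$ for all loyal pairs. The conditions for different pairs commute, so the union bound gives $\Tr[(\openone-\Pi)\rho]\leq n^2e^{-2\delta^2\tau}$. Writing $\rho-\Pi\rho\Pi=(\openone-\Pi)\rho+\Pi\rho(\openone-\Pi)$ and applying the Cauchy-Schwarz inequality to each term, we obtain
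\begin{equation}
\|\rho-\Pi\rho\Pi\|_1\leq2ne^{-\delta^2\tau}\leq\epsilon/2 .
\label{gentle}
\end{equation}
At this cost we replace $\rho$ by $\Pi\rho\Pi$.

(2) {\em The traitors learn only sums.} Fix the record. Let $\omega(y)$ be the unnormalized state of the traitors when the loyal generals obtain $y=(y_j)$ in step (V). For any strings $a_j$,
\begin{equation}
\sum_y(-1)^{\sum_ja_j\cdot y_j}\omega(y)=\Tr_{\rm loyal}\left[O_a\Pi\rho\Pi\right].
\label{fourier}
\end{equation}
Here $O_a$ is the product, over loyal $j$ and over the positions where $\Gamma^Ta_j$ has a $1$, of the measured observables $i^\theta|0\rangle\langle1|+i^{-\theta}|1\rangle\langle0|$. Up to a phase, $O_a$ adds $\Gamma^Ta_j$ to $v_j$. If $a_j\neq a_k$ for some loyal pair, then by ($\Gamma1$) it changes $v_j\oplus v_k$ in more than $2w$ places. Thus $\Pi O_a\Pi=0$, and Eq.~\eqref{fourier} vanishes. By Fourier inversion, $\omega(y)$ depends only on the sum of the loyal $y_j$.

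It follows that, given their sum, the loyal pads are uniform and independent of the traitors' systems and of the $\ell$-bit announcements. The correction by $G_n$ is a function of the announcements and preserves this property. We hand the sum of the loyal pads to the traitors.

From now on, $B$, $U$, and $z^{k\mu}$ contain only the entries of the loyal generals, so their sizes are $n\times h$, $h\times n$, and $h\times1$. In step (VI), any $h-1$ of the loyal masked terms of a sum are uniform and independent of the secrets. The remaining one reveals only the total of the loyal terms. The traitors' view can therefore be generated from $BU$ and from the vectors $Bz^{k\mu}$ with $G_k$ a traitor. A loyal $G_k$ obtains
\begin{equation}
T^{k\mu}=Bz^{k\mu}+\Delta^{k\mu},
\label{shift}
\end{equation}
where $\Delta^{k\mu}$, like $M$, is a function of the traitors' view. We let them choose these quantities freely.

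(3) {\em All loyal tests give the same answer.} Let $E$ be the $h\times5n$ matrix formed by $U$ and the columns $z^{k\mu}$. Every test that a loyal $G_j$ makes in step (VII) or in a relay has the form $(E\xi)_j=0$, with $\xi$ determined by the messages. There are at most $n^2+3n(n-1)^3\leq3n^4$ such tests.

Consider a fictitious execution in which each of them is replaced by the joint test $E\xi=0$. By part (2), the probability of any history of messages in this execution depends on $(B,E)$ only through the product $BE$ and the kernel of $E$. For every invertible $h\times h$ matrix $g$, the map
\begin{equation}
(B,E)\longmapsto(Bg^{-1},gE)
\label{symmetry}
\end{equation}
preserves both of them, and also the uniform distribution of $(B,E)$. Given the history, $E$ and $gE$ therefore have the same law. Thus $E\xi$, if nonzero, is uniform among the nonzero vectors of $\mathbb F^h$, and for each test
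\begin{equation}
\Pr\left[E\xi\neq0,\ (E\xi)_j=0\right]\leq\frac{q^{h-1}-1}{q^h-1}<\frac1q .
\end{equation}
The real and fictitious executions coincide until this event first occurs. At a cost of $3n^4/q$, we pass to the fictitious one, in which (P3) holds by construction.

This is the purpose of the vectors $b_j$. The traitors may learn the span of the loyal equations, but not which equation in it belongs to whom. Sums of random low-rank matrices have also been used to hide inputs in additive randomized encodings \cite{HIKR23}.

(4) {\em Loyal tokens cannot be forged or spoiled.} Modify the execution once more: a vector presented as the $\mu$-token of a loyal $G_k$ is rejected in all rounds before he sends that token. Now (P2) also holds by construction. The modification matters only if such a premature vector $t$ satisfies $Ut=z^{k\mu}$. By Eq.~\eqref{shift}, until the token is sent, the messages of the modified execution depend on $z^{k\mu}$ and $z^{k3}$ only through $\bar z^k$. Since $z^{k3}$ is uniform and enters $\bar z^k$ with coefficient $1$, the column $z^{k\mu}$ is uniform and independent of those messages. Each attempt thus succeeds with probability $q^{-h}$, and the modification costs at most $3n^4/q$.

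Finally, for a loyal $G_k$, put $D_\mu=Ut^{k\mu}-z^{k\mu}$. These vectors are fixed before $\lambda_k$ is drawn. The joint test of step (VII) requires
\begin{equation}
D_3+\lambda_kD_0+\lambda_k^2D_1+\lambda_k^3D_2=0 .
\end{equation}
Unless all $D_\mu$ vanish, this has at most three solutions $\lambda_k$. The probability of reaching step (VIII) with (P1) false is therefore at most $3n/q$.

With (P1)--(P3), the relay of step (VIII) makes all loyal generals abort or none, and the second stage gives the required agreement. The total failure probability is at most
\begin{equation}
\epsilon/2+(6n^4+3n)/q\leq\epsilon ,
\end{equation}
which proves (b).

{\em Optimality.---}Consider any protocol satisfying (a) and (b). Its first stage may use arbitrary entangled states, quantum channels, and quantum memories. The classical data of a general come from his own coins, from classical messages, and from measurements. Suppose that at most $N$ qubits are measured in total, where a system of dimension $D$ counts as $\log_2D$ qubits.

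In an execution without traitors, let $\Lambda$ be the classical messages sent so far. Let $X_j$ be the measurement outcomes of $G_j$ together with all his coins, including those for the second stage. We follow the total correlation, a known secrecy monotone \cite{CMS02},
\begin{align}
C&=\sum_jH(X_j|\Lambda)-H(X_1\ldots X_n|\Lambda)\nonumber\\
&=\sum_jI(X_j;X_1\ldots X_{j-1}|\Lambda).
\label{total}
\end{align}
Initially $C=0$. A message $\alpha$ from $G_j$ is a function of $(X_j,\Lambda)$, and lowers $C$ by $\sum_{k\neq j}I(X_k;\alpha|\Lambda)\geq0$. An outcome $o$ obtained by $G_j$ raises $C$ by $I(o;(X_k)_{k\neq j}|X_j\Lambda)$. Given $(X_j,\Lambda)$ the measurement is fixed, and by Holevo's theorem \cite{Holevo73} it yields at most one bit per qubit about any classical variable. Hence $C\leq N$ at the end of the first stage.

We next show that, at that moment, for any distinct $a,b,c$ and any set $J$ of other generals,
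\begin{equation}
I(X_b;X_aX_c|Y)\geq\frac12\log_2\frac1{12\epsilon},\quad Y=(\Lambda,X_J).
\label{triple}
\end{equation}
The argument is a quantitative form of the scenario method of Ref.~\cite{FLM86}. (For the question of which three-party correlations allow broadcast at all, see Ref.~\cite{NPSW23}.) Let all generals other than $G_a,G_b,G_c$ be traitors who are silent in the second stage. All traitors follow the protocol in the first stage, and they know $Y$. Name $G_b$ commander, and connect four second-stage programs in a line,
\begin{equation}
G_b^{(0)}\;\text{---}\;G_a\;\text{---}\;G_c\;\text{---}\;G_b^{(1)} .
\end{equation}
The copy $G_b^{(\mu)}$ has plan $\mu$ and data $X_b^{(\mu)}$, and all links not shown are silent. Let $P_\mu$ be the law in which $X_b^{(\mu)}$ is the true $X_b$, while the data of the other copy are drawn afresh from the law of $X_b$ given $Y$.

A traitorous $G_c$ can realize $P_0$ against a loyal commander with plan $0$, by simulating the two programs on the right. By (a) and (b), $G_a$ then follows plan $0$ except with probability $2\epsilon$. A traitorous $G_b$ can also realize $P_0$, by running both copies. So under $P_0$ the decisions of $G_a$ and $G_c$ differ with probability at most $\epsilon$. Similarly, a traitorous $G_a$ can realize $P_1$. If $A_\mu$ is the event that $G_c$ does not follow plan $\mu$, we conclude that
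\begin{equation}
P_0(A_0)\leq3\epsilon,\qquad P_1(A_1)\leq2\epsilon .
\end{equation}

Now let $P_*$ be the law in which the data of both copies are drawn independently from the law of $X_b$ given $(Y,X_a,X_c)$. Its ratio to $P_\mu$ is $p(x|Y,X_a,X_c)/p(x|Y)$, evaluated at $x=X_b^{(1-\mu)}$. For both values of $\mu$, the relative entropy $D(P_*\|P_\mu)$ therefore equals the left side of Eq.~\eqref{triple}. At least one of $A_0,A_1$ always occurs, so $P_*(A_\mu)\geq1/2$ for some $\mu$. Monotonicity of the relative entropy gives
\begin{align}
D(P_*\|P_\mu)&\geq P_*(A_\mu)\log_2\frac1{P_\mu(A_\mu)}-1\nonumber\\
&\geq\frac12\log_2\frac1{3\epsilon}-1 ,
\end{align}
which is Eq.~\eqref{triple}.

To finish, group $X_1,\ldots,X_{j-1}$ into pairs and expand the $j$th term of Eq.~\eqref{total} by the chain rule. It contains $\lfloor(j-1)/2\rfloor$ terms of the form \eqref{triple}. Since $\sum_{j=1}^n\lfloor(j-1)/2\rfloor=\lfloor(n-1)^2/4\rfloor$, Eq.~\eqref{lower} follows.

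This bound uses the fact that any general may be named commander. If the commander is fixed before the lists are distributed, the argument gives only order $n\log(1/\epsilon)$, and we do not claim optimality for that weaker task.

{\em Experimental requirements.---}Step (I) needs only the optics of single-qubit secret sharing \cite{Schmid05,GHM25}, with polarization or time-bin encoding. Half of the detected runs are valid, whatever the value of $n$. Losses cost a factor $1/\eta$ in the number of runs and do not affect security. Both $\eta$ and the $2\%$ limit refer to the whole line, so the demands on each station grow with $n$. Each general must also keep multiphoton probes out of his shifter. We have not optimized the constant in Eq.~\eqref{upper}, which is large, nor provided an efficient decoder for $\Gamma$.

{\em Comparison with QKD networks.---}The single-qubit scheme improves on solutions built from pairwise keys in two ways.

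(i) Such solutions need almost all pairs. Suppose that the only secret resource is a set of independent keys, each shared by two generals, and that $G_b$ shares no key with $G_a$ or with $G_c$. Let $J$ contain all the other generals, and include each general's keys in his data. Given $X_J$, the data $X_b$ and $(X_a,X_c)$ are initially independent. They remain independent given $(\Lambda,X_J)$, since each message is a function of the earlier ones and of one general's data. For $\epsilon<1/12$ this contradicts Eq.~\eqref{triple}. Every general therefore needs keys with at least $n-2$ others, which makes at least $n(n-2)/2$ pairs. For $n=3$, the two QKD links of Ref.~\cite{IG04} are minimal. For $n\geq4$, no $n-1$ keyed pairs suffice, whereas a qubit passing through $n-1$ channels does.

(ii) Far fewer detections are used. In the pseudosignatures \cite{PW96} on which Ref.~\cite{FGHHS02} relies, each of the $n$ signers collects anonymous authentication keys from each of the $n-1$ verifiers, at least one for each of the roughly $n$ transfers. A key has at least of order $\log(1/\epsilon)$ bits, and every anonymous bit consumes a key bit on each of the $n(n-1)/2$ links. This amounts to at least of order $n^5\log(1/\epsilon)$ key bits, against Eq.~\eqref{upper}. Here the symmetry \eqref{symmetry} removes the cost per transfer, and one detection serves all pairs at once.

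{\em Conclusions.---}A single traveling qubit achieves DBA for any number of generals and traitors, with security against general attacks and tolerance to noise and losses. Neither a qutrit nor a dimension growing with $n$ is needed. For $\epsilon\leq\min(1/n,1/24)$, the cost of lists with which any general can command is $\Theta(n^2\log(1/\epsilon))$ qubit detections. Entanglement and quantum memories can lower it by at most a constant factor. It remains open whether pairwise keys can reach the same cost, and whether a commander fixed in advance can do with less.

\end{document}
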